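\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\id}{id}
\newcommand{\Fq}{{\mathbb F_q}}
\newcommand{\Fbar}{{\overline{\mathbb F}_q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\BB}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
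\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fq}{\mathfrak q}
\newcommand{\one}{\mathbf 1}
\newcommand{\nil}{{\rm nil}}

\begin{document}

\title{The Classification of Pure Anderson Motives\\ over Countable Algebraically Closed Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Over the algebraic closure of a finite field, pure Anderson motives are semisimple and are classified by Weil numbers. We determine their tensor category, with algebraic coefficients, over every other countable algebraically closed field. In finite characteristic it is the category of vector spaces graded by Weil numbers and equipped with countably many homogeneous operators, which are subject to no relation. In generic characteristic the grading is by CM types, and each graded piece carries in addition a unipotent Hodge--Pink lattice. Thus the motivic Galois group is free over its largest nilpotent quotient. This is a motivic analog of the freeness conjectures of Shafarevich and Matzat. It measures exactly the failure of the Poincar\'e--Weil theorem, and it shows that in finite characteristic the category depends only on the prime $p$.
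\end{abstract}

\section*{Introduction}

The theorems of Tate and Honda describe abelian varieties over finite fields up to isogeny in terms of Weil numbers. In the arithmetic of function fields the place of abelian varieties is taken by the pure $t$-motives of Anderson \cite{An}. Bornhofen and Hartl \cite{BH} carried Tate's theory over to these objects, which they call \emph{pure Anderson motives} when the coefficient curve is arbitrary. They found that the Poincar\'e--Weil theorem is false for them. Over a finite field it is restored by a finite extension of the base field, while over an infinite field the endomorphism algebra no longer detects semisimplicity. Over $\Fbar$ the theory is by now complete; see Arasteh Rad--Hartl \cite{AH}, who also describe R\"otting's Honda--Tate theorem, and Hamacher--Kim \cite{HK}. In this article we ask what the category of pure Anderson motives is over a larger algebraically closed field $L$, for instance over the algebraic closure of a global function field.

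Let $Q$ be the field of coefficients and $\Lambda$ an algebraic closure of $Q$. We write $\cP_\Lambda$ for the Tannakian category generated by the pure Anderson motives over $L$, with scalars extended to $\Lambda$. Its objects of rank one form an explicit abelian group $X$ (\ref{PropX}), the group of Weil numbers in finite characteristic and of CM types in generic characteristic. For $L=\Fbar$ the category $\cP_\Lambda$ is that of $X$-graded vector spaces. Our main result (\ref{Main}) gives the answer for every other countable $L$:
\begin{quote}
\emph{The tensor category $\cP_\Lambda$ is equivalent to the category of finite dimensional $X$-graded vector spaces with operators $\partial_{\chi,0},\partial_{\chi,1},\ldots$ of degree $\chi$ for each $\chi\ne0$ of weight zero, almost all of which vanish. In generic characteristic the graded pieces also carry unipotent Hodge--Pink lattices. There are no relations among these data.}
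\end{quote}
The proof applies equally to shtukas with any finite non-empty set of legs, and hence to Anderson motives which are not pure.

It follows that every finite dimensional $\Lambda$-algebra is the endomorphism algebra of a pure motive, and that with one exception any two simple motives of equal weight have infinitely many independent extensions (\ref{CorPW}). In finite characteristic the tensor category depends neither on $L$, nor on the curve, nor on the characteristic place (\ref{CorIndep}). The Galois groups of its objects of weight zero are exactly the connected groups without additive quotient (\ref{CorInverse}).

The theorem is proved as a statement about the motivic Galois group $\Gamma$. We show that homomorphisms from $\Gamma$ lift along every surjection with connected kernel (\ref{ThmLift}). A surjective homomorphism has a surjective lift when the kernel dies in all nilpotent quotients (\ref{ThmSat}). This second step is the main one, and the only one which needs $L\ne\Fbar$. It rests on a height estimate on an auxiliary curve with function field inside $L$. We then prove that a group with these two properties is determined by its largest nilpotent quotient (\ref{ThmUnique}), which we compute (\ref{PropX}, \ref{PropUnip}).

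The closest earlier result on $\Gamma$ is due to Maier \cite{Ma}. She realized the simply connected semisimple groups defined over $\Fq$, after a constant extension, as Galois groups of the pre-$t$-motives of Papanikolas \cite{Pa}. Recognizing a free group by its embedding problems goes back to Iwasawa \cite{Iw}. Harbater \cite{Ha} and Pop \cite{Po} proved the geometric Shafarevich conjecture in this way. Wibmer \cite{Wi} adapted the method to proalgebraic groups, which led to the proof of Matzat's conjecture on differential Galois groups \cite{BHHW,FW}. The reduction to minimal kernels is familiar from that theory \cite{Ko}. These freeness criteria do not apply to $\Gamma$, which is connected and has a prescribed nilpotent quotient. The shape of our answer, a torus acting on free generators of non-zero weight, is modeled on the wild fundamental group of Ramis, and \ref{CorInverse} resembles his solution of the local inverse problem; see \cite[Chapters 10 and 11]{PS}. Hodge--Pink lattices were introduced by Pink \cite{Pi}.

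The theorem has three limitations. The equivalence depends on choices. We do not descend it from $\Lambda$ to $Q$. Finally we assume $L$ countable, although every motive is of course defined over such a field.

\subsection*{Notation}

\begin{tabular}{@{}p{0.2\textwidth}@{}p{0.8\textwidth}@{}}
$C$, $Q$ & a smooth projective geometrically irreducible curve over the field $\Fq$ of characteristic $p$, and its function field,\\
$\Lambda$, $E$ & an algebraic closure of $Q$, and a finite extension of $Q$ inside $\Lambda$,\\
$L$ & a countable algebraically closed field containing $\Fq$,\\
$C_L$, $L(C)$ & the curve $C\times_\Fq L$ and its function field,\\
$K_E$, $\KK$ & the rings $E\otimes_QL(C)$ and $\Lambda\otimes_QL(C)$,\\
$\sigma$ & the automorphism of these rings which is trivial on $\Lambda$ and is the $q$-th power map on $L$,\\
$b_m$ & the product $b\,\sigma(b)\cdots\sigma^{m-1}(b)$.
\end{tabular}

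\medskip\noindent
A \emph{group} means a smooth connected affine algebraic group over $\Lambda$. Kernels, intersections, fiber products, centralizers and normalizers carry their reduced structure and need not be connected. We write $G^+$ for the last term of the lower central series of $G$, and $G^\nil=G/G^+$. A surjection $G\to H$ maps $G^+$ onto $H^+$. A \emph{pro-group} $\Gamma$ is the inverse limit of a sequence of groups under surjections, and $\Gamma^\nil$ is the limit of their nilpotent quotients.

\section{Pure Anderson Motives and $\tau$-Spaces}

\subsection{Regular $\tau$-spaces}

We let $\sigma$ act on the closed points of $C_L$ by $v_{\sigma x}(\sigma z)=v_x(z)$. The finite orbits are the fibers over the closed points of $C$. The points with infinite orbit are called \emph{transcendental}. They are the maximal ideals of the Dedekind ring $Q\otimes_\Fq L$, so their local rings $\cO_x$ contain $Q$.

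\begin{Definition}
A \emph{$\tau$-space} is a finite dimensional $L(C)$-vector space $V$ with a $\sigma$-linear bijection $\tau$. It is \emph{regular} along an orbit $\fo$ if there is a vector bundle $\cM$ on $C_L$ with generic fiber $V$ such that $\tau\cM_x=\cM_{\sigma x}$ for all $x\in\fo$.

We fix a finite non-empty union of orbits $\Sigma$, and let $\cN$ be the category of $\tau$-spaces which are regular along all orbits outside $\Sigma$.
\end{Definition}

Any bundle satisfies the condition at almost all points. So for $V\in\cN$ a single bundle serves for all $x\notin\Sigma$. The category $\cN$ is stable under sums, tensor products, duals and subquotients, and is Tannakian over $L(C)^\sigma=Q$.

Let $G$ be a group defined over $Q$. We call $b\in G(L(C))$ regular along $\fo$ if $(W\otimes L(C),b\sigma)$ is regular along $\fo$ for one faithful representation $W$, and hence for all representations.

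\begin{Lemma}\label{LemReg}
\begin{enumerate}
\item If $\fo$ is finite, $b$ is regular along $\fo$ if and only if $\{b_m:m\ge1\}$ is bounded in $G$ at the points of $\fo$.
\item Let $\fo$ be infinite. Choose a \emph{window} $x,\sigma^{-1}x,\ldots,\sigma^{1-m}x$ which contains all points of $\fo$ where $b$ is not an integral point of $G$. Then $b$ is regular along $\fo$ if and only if $b_m\in G(\cO_x)$.
\item If $G\to H$ has finite kernel, $b$ is regular along $\fo$ if and only if its image is.
\item Along a finite orbit, an extension of regular $\tau$-spaces is regular.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. Regularity clearly implies boundedness. Conversely let $l=\#\fo$ and let $M$ be a lattice at $x\in\fo$. Then $M'=\sum_{j\ge0}\tau^{lj}M$ is a lattice with $\tau^lM'\subset M'$. Equality holds, because boundedness forces $\det b_l$ to be a unit at $x$. Now transport $M'$ around the orbit.

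2. The lattices $\cM_y$ must be the standard ones for almost all $y\in\fo$. Hence they are standard at $\sigma^{-m}x$ and at $x$, and the lattices in between are determined by $\tau$.

3. A finite morphism preserves and reflects both boundedness and integrality.

4. Split the extension as a vector space. Then multiply the lattices of the subobject by a large negative power of a uniformizer taken from $Q$.
\end{proof}

Let $\infty\in C(\Fq)$ and let $\theta\ne\infty$ be a point of $C(L)$. We speak of \emph{generic characteristic} if $\theta$ is transcendental, and of \emph{finite characteristic} if it lies over a closed point $\varepsilon$ of $C$.

\begin{Definition}
A $\tau$-space is \emph{pure of weight $k/l\in\Q$} if it has a bundle $\cM$ with $\tau\cM_x=\cM_{\sigma x}$ for $\sigma x\ne\theta,\infty$ and with $\tau^l\cM_\infty=\cM(k\cdot\infty)_\infty$, for a suitable presentation of the fraction $k/l$. We let $\cP$ be the category of direct sums of pure $\tau$-spaces.
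\end{Definition}

If moreover $k>0$ and $\tau\cM_{\sigma^{-1}\theta}\subset\cM_\theta$, we obtain the generic fibers of the pure Anderson motives of \cite[Definition 1.1]{BH}. The morphisms between these are the quasi-morphisms \cite[\S1.6]{BH}. Every pure $\tau$-space takes this form after a twist by a motive of rank one. So $\cP$ is the tensor category generated by the pure Anderson motives up to isogeny and their duals. There are no non-zero morphisms between different weights.

Whenever $\cP$ is discussed, $\Sigma$ is the orbit of $\theta$. Then $\cN$ is the part of weight zero in $\cP$, since by transporting lattices along $\Sigma$ one can make $\tau$ an isomorphism outside $\theta$. Adding $\infty$ to $\Sigma$ gives instead the category of all Anderson motives.

\subsection{Algebraic coefficients}

Let $C_E$ be the smooth projective curve with function field $E$. Then $K_E$ is the ring of rational functions on $C_E\times_\Fq L$. The above definitions make sense over $K_E$, with the preimage $\Sigma_E$ of $\Sigma$ and the pullback of the divisor $\infty$. The limits over $E$ of the resulting categories are the scalar extensions $\cN_\Lambda$ and $\cP_\Lambda$. We call their objects \emph{motives}. They are free $\KK$-modules with a $\sigma$-linear bijection. An element $b\in G(\KK)$ is called \emph{regular} if it is regular along all orbits outside $\Sigma$. Since $K_E^{1/p}=K_{E^{1/p}}$, the ring $\KK$ is perfect.

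\begin{Remark}\label{Enlarge}
Let $\mathbb F_s$ with $s=q^m$ be the constant field of $E$, and embed it in $L$. The $m$ components of $C_E\times_\Fq L$ are permuted cyclically by $\sigma$. Restricting to the component $C_E\times_{\mathbb F_s}L$ and replacing $\tau$ by $\tau^m$ identifies $\cN_\Lambda$ with the corresponding category for the curve $C_E$ over $\mathbb F_s$. We refer to this as \emph{enlarging $Q$}. It allows us to assume that finitely many given groups and homomorphisms are defined over $Q$, that given $\KK$-points are defined over $L(C)$, that $q$ is large, and that $\Sigma$ contains at least two orbits.
\end{Remark}

\subsection{Motives of rank one and their extensions}

We will use Drinfeld's descent lemma \cite[Proposition 1.1]{Dr}: pullback is an equivalence from coherent sheaves on $C$ to coherent sheaves $\cM$ on $C_L$ with an isomorphism $\sigma^*\cM\cong\cM$. For $z\in K_E^\times$ we put $\deg_\fo z=\sum_{x\in\fo}v_x(z)$. By Lemma~\ref{LemReg}, $z$ is regular along $\fo$ exactly when $\deg_\fo z=0$.

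\begin{Lemma}\label{LemRankOne}
The map $z\mapsto\sum_\fo(\deg_\fo z)\,\fo$ identifies $K_E^\times/\{\sigma(y)/y\}$ with the group of integral combinations of orbits whose coefficients sum to zero.
\end{Lemma}

\begin{proof}
We may assume $E=Q$. An element of the kernel defines a $\tau$-space which is regular everywhere, hence trivial by Drinfeld's lemma. By Lang's theorem for the Jacobian, every divisor of degree zero is linearly equivalent to one of the form $\sigma D-D$. This gives surjectivity.
\end{proof}

The free abelian group on the orbits in $\Sigma_E$ is the group of $\sigma$-coinvariants of the divisors supported on $\Sigma_E$. Let $X$ be the direct limit of these groups under pullback. Let $\wt:X\to\Q$ be the degree divided by $[E:Q]$, and put $X_0=\ker(\wt)$. Both $X$ and $X_0$ are non-zero countable torsion free $\Z[\frac1p]$-modules.

If $\Sigma$ is the orbit of $\theta$, division by the local degrees makes $X$ explicit. In finite characteristic $X$ consists of the locally constant $\Q$-valued functions on the places of $\Lambda$ above $\varepsilon$. These are the slope functions of Weil numbers. In generic characteristic $X$ consists of the locally constant $\Z[\frac1p]$-valued functions on $\Hom_Q(\Lambda,L)$, which we call CM types.

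\begin{Proposition}\label{PropX}
The motives of rank one form the group $X_0$ in $\cN_\Lambda$ and the group $X$ in $\cP_\Lambda$. Every object of $\cP_\Lambda$ is a direct sum of twists of objects of $\cN_\Lambda$ by motives of rank one.
\end{Proposition}

\begin{proof}
For $\cN_\Lambda$ this is Lemma~\ref{LemRankOne}. An element $z$ is pure of weight $\mu$ if and only if it has degree $-\mu[E_w:Q_\infty]$ along the orbit above each place $w\mid\infty$ of $E$, and degree zero along the other orbits outside $\Sigma_E$. Then $\mu$ is the weight of its class in $X$. For any $\mu\in\Q$ these degrees are integers once $E$ is sufficiently ramified at $\infty$. So all of $X$ occurs, and with it every rational weight.
\end{proof}

Choose a point in each infinite orbit of $\Sigma$, and let $\Theta$ be the set of these points. We put
\[
\BB^+=\Lambda\otimes_Q\prod_{x\in\Theta}\widehat\cO_x\qquad\text{and}\qquad
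\BB=\Lambda\otimes_Q\prod_{x\in\Theta}\operatorname{Frac}\widehat\cO_x\,.
\]
These rings are zero if $\Theta$ is empty, as is the case in finite characteristic.

\begin{Lemma}\label{LemExt}
In $\cN_\Lambda$ we have $\Ext^1(\one,\one)=\BB/\BB^+$.
\end{Lemma}

\begin{proof}
The extensions of $\one$ by $\one$ as $\tau$-spaces are classified by $L(C)/(\sigma-1)L(C)$. The map $\sigma-1$ is surjective on $Q\otimes_\Fq L$. The quotient of $L(C)$ by this ring is the sum of the spaces of principal parts at the transcendental points. So $L(C)/(\sigma-1)L(C)$ is a sum of one such space for each infinite orbit. The component of $f$ at $x$ is the principal part of $\sum_{|j|\le m}\sigma^jf$ for large $m$. By Lemma~\ref{LemReg} the extension is regular exactly when its components outside $\Sigma$ vanish. Now tensor with $\Lambda$.
\end{proof}

\subsection{Statement of the classification}

\begin{Definition}
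A \emph{unipotent Hodge--Pink structure} is a finite dimensional $\Lambda$-vector space $V$ with a lattice $\fq=u\cdot(V\otimes\BB^+)$, where $u\in\GL(V\otimes\BB)$ is unipotent and upper triangular in some $\Lambda$-basis of $V$. Morphisms are the linear maps which send lattice into lattice. If $\BB=0$ this is just a vector space.
\end{Definition}

\begin{Definition}
An object of the category $\cD$ consists of
\begin{enumerate}
\item a finite dimensional graded $\Lambda$-vector space $V=\bigoplus_{\chi\in X}V_\chi$ with a unipotent Hodge--Pink structure on each $V_\chi$, and
\item linear maps $\partial_{\chi,i}:V\to V$, homogeneous of degree $\chi$, for $0\ne\chi\in X_0$ and $i\in\mathbb N$, almost all of which are zero.
\end{enumerate}
The $\partial_{\chi,i}$ satisfy no relation and need not respect the lattices. Morphisms respect the grading, the lattices and the operators. On a tensor product we put
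\[
\partial_{\chi,i}=\sum\partial_{\chi',i}\otimes\partial_{\chi'',i}\,,
\]
where $\partial_{0,i}=\id$ and the sum runs over all $\chi',\chi''\in X\cap\Q_{\ge0}\chi$ with $\chi'+\chi''=\chi$. The objects graded by $X_0$ form the subcategory $\cD_0$.
\end{Definition}

\begin{Theorem}\label{Main}
Let $L\ne\Fbar$ be a countable algebraically closed field. Then there are equivalences of $\Lambda$-linear tensor categories
\[
\cP_\Lambda\simeq\cD\qquad\text{and, for arbitrary $\Sigma$,}\qquad\cN_\Lambda\simeq\cD_0\,,
\]
which send the motive of rank one with class $\chi$ to the line in degree $\chi$.
\end{Theorem}

The proof will be completed in Section~\ref{SectProof}.

\section{The Motivic Galois Group}

\subsection{Homomorphisms and $\sigma$-conjugacy classes}

The category $\cN_\Lambda$ is the union of an increasing sequence of finitely generated Tannakian subcategories. Each has a fiber functor over $\Lambda$ by \cite[6.20]{De}, unique up to isomorphism. So there is a fiber functor $\omega$ on $\cN_\Lambda$ over $\Lambda$. We put $\Gamma=\Aut^\otimes(\omega)$. Forgetting $\tau$ is a second fiber functor, over $\KK$. The isomorphisms between the two form a $\Gamma$-torsor over $\KK$ with a Frobenius structure.

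\begin{Lemma}\label{LemConn}
$\Gamma$ is a pro-group.
\end{Lemma}

\begin{proof}
We must show that every quotient $I$ of finite type is smooth and connected. Twisting $I/I_{\rm red}$ by the torsor gives a finite radicial cover of $\operatorname{Spec}\KK$. As $\KK$ is perfect, this cover has a unique section. The section is compatible with Frobenius, so it comes from a $\Gamma$-equivariant algebra homomorphism $\Lambda[I/I_{\rm red}]\to\Lambda$. Hence $I=I_{\rm red}$.

The motive corresponding to $\Lambda[\pi_0(I)]$ is a finite \'etale algebra, which after enlarging $Q$ is defined over $L(C)$. The integral closure of $\cO_{C_L}$ in it is a bundle on which $\tau$ is an isomorphism everywhere. By Drinfeld's lemma the motive is trivial. Hence $\pi_0(I)=1$.
\end{proof}

The ring $\KK$ is the union of the perfect closures of the $K_E$, which are finite products of perfect fields of dimension $\le1$. Over such a field every torsor under a smooth connected affine group is trivial, by Steinberg's theorem \cite[III.2.3]{Se}. Therefore a surjection of groups with connected kernel is surjective on $\KK$-points. A bijective homomorphism is bijective on $\KK$-points.

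\begin{Proposition}\label{Dict}
Let $G$ be a group.
\begin{enumerate}
\item Conjugacy classes of homomorphisms $\Gamma\to G$ correspond bijectively, and functorially in $G$, to classes of regular elements $b\in G(\KK)$ under $b\sim g^{-1}b\,\sigma(g)$. We call the image $I$ of $\Gamma$ the \emph{Galois group} of $b$.
\item There is a $g\in G(\KK)$ with $g^{-1}b\,\sigma(g)\in I(\KK)$. It is unique up to right multiplication by an element of $N_G(I)(\KK)$.
\item If $I=G$ acts on an affine variety $Z$, every $z\in Z(\KK)$ with $z=b\cdot\sigma(z)$ is a $G$-fixed point of $Z(\Lambda)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
1. Both sets classify the exact tensor functors $\operatorname{Rep}G\to\cN_\Lambda$, because $G$-torsors over $\Lambda$ and over $\KK$ are trivial.

2. Existence follows from 1 applied to $I$. For any such $g$, the element $g^{-1}b\,\sigma(g)$ has Galois group $I$, by dimension. So it maps the automorphism group of the forgetful fiber functor onto $I_\KK$. For two choices $g$ and $g'$ these maps are conjugate under $g^{-1}g'$, which therefore normalizes $I$.

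3. Such a $z$ is a $\tau$-equivariant algebra homomorphism $\Lambda[Z]\otimes\KK\to\KK$, and $\operatorname{Rep}G\to\cN_\Lambda$ is fully faithful.
\end{proof}

\subsection{The Lifting Theorem}

\begin{Definition}
A pro-group has the \emph{lifting property} if every homomorphism from it to a group $H$ lifts along every surjection $\pi:G\to H$ with connected kernel $N$. It is \emph{saturated} if in addition every surjection onto $H$ has a surjective lift whenever $N\subset G^+$.
\end{Definition}

Call $N$ \emph{minimal} if it is minimal among the non-trivial connected normal subgroups of $G$. Then $N$ is a central $\Gm$, or commutative unipotent, or almost simple. In the last case $G$ acts on $N$ by inner automorphisms. For a maximal torus $T_N$ of $N$ the group
\begin{equation}\label{Gprime}
G'=T_N\cdot Z_G(N)^0
\end{equation}
then maps onto $H$, with central kernel $T_N$.

\begin{Theorem}\label{ThmLift}
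$\Gamma$ has the lifting property.
\end{Theorem}

\begin{proof}
Let $\bar b\in H(\KK)$ be regular and let $b\in G(\KK)$ lie above it. We must find $n\in N(\KK)$ such that $nb$ is regular. If $N=1$, then $b$ is regular by Lemma~\ref{LemReg}/3. By induction on $\dim N$ we may thus assume that $N$ is minimal and $H=G/N$. If $N$ is almost simple, the induction hypothesis applies to $G'\to H$.

In the other two cases we enlarge $Q$ so that $b\in G(L(C))$ and $N$ is split over $Q$. Then $G(\cO_x)\to H(\cO_x)$ is surjective for transcendental $x$. Consider an infinite orbit outside $\Sigma$ and a window $x,\ldots,\sigma^{1-m}x$ for $b$. Since $\bar b$ is regular, there is an $n_x\in N(L(C))$ with
\begin{equation}\label{EqLocal}
n_x\,b_m\in G(\cO_x)\,.
\end{equation}

\emph{Let $N=\Gm$.} Taking the determinant on a weight space of $N$ in a faithful representation, we find a character $\delta$ of $G$ whose restriction to $N$ is $z\mapsto z^d$ with $d\ne0$. The map $G\to H\times\Gm$ has finite kernel. So it suffices to find $z$ such that $z^d\delta(b)$ is regular. By (\ref{EqLocal}), $d$ divides $\deg_\fo\delta(b)$ for the infinite orbits outside $\Sigma$. The same holds for all finite orbits after passing to a field $E$ which is suitably ramified at finitely many places. Lemma~\ref{LemRankOne} now provides $z$, because the degrees along $\Sigma_E\ne\emptyset$ are at our disposal.

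\emph{Let $N$ be unipotent.} Every representation of $G$ is a successive extension of representations of $H$. By Lemma~\ref{LemReg}/4, $nb$ is regular along the finite orbits outside $\Sigma$ for every $n$. Only finitely many infinite orbits outside $\Sigma$ contain a point where $b$ is not integral, and we choose a window in each of them. As a variety $N$ is an affine space. By approximation in the Dedekind ring $Q\otimes_\Fq L$ there is an $n\in N(L(C))$ which is close to $n_x$ at the point $x$ of each window, close to $1$ at its other points, and integral at all remaining transcendental points. Then $(nb)_m$ is close to $n_xb_m$ at $x$, hence integral. So $nb$ is regular.
\end{proof}

\subsection{Surjective Liftings}

\begin{Theorem}\label{ThmSat}
If $L\ne\Fbar$, then $\Gamma$ is saturated.
\end{Theorem}

We begin with a reduction which will be used again later.

\begin{Lemma}\label{LemRed}
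To prove that a pro-group with the lifting property is saturated, it suffices to treat the case where $H=G/N$ and $N$ is minimal and not central. If in this case $N$ is unipotent, then
\begin{enumerate}
\item a closed subgroup $I\ne G$ which maps onto $H$ meets $N$ in a finite group, and
\item there is a $G$-equivariant homomorphism $\psi:N\to V$ with finite kernel, where $V$ is a non-trivial simple $H$-module.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $N$ is central or trivial, the image $I$ of any lift satisfies $G=IN$. Hence $N\subset G^+=I^+$ and $I=G$. The first claim follows by induction on $\dim N$.

For 1 note that $I\cap N$ is normal in $IN=G$. For 2 let $V^\vee$ be a simple submodule of the non-zero $G$-module $\Hom(N,\Ga)\subset\Lambda[N]$. The resulting map $\psi$ has finite kernel by minimality. If $V$ were trivial, the connected group $[G,N]$ would lie in this kernel, and $N$ would be central.
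\end{proof}

A surjective lift will be obtained by perturbing an arbitrary one. The following lemma keeps the perturbation regular.

\begin{Lemma}\label{LemPerturb}
Let $\beta\in G(L(C))$ be regular, let $u_1,\ldots,u_r:\Ga\to G$ be homomorphisms over $Q$, and let $x_0\in\Sigma$. There is an $f\in L(C)^\times$ without poles outside $x_0$ such that
\[
u_1(z_1f)\cdots u_r(z_rf)\,\beta
\]
is regular for all $z_1,\ldots,z_r\in L$. We may require $f$ to vanish to high order at finitely many given points other than $x_0$.
\end{Lemma}

\begin{proof}
In a faithful representation choose a bundle $\cM$ on which $\beta\sigma$ is an isomorphism outside $\Sigma$, and write $u_i(z)=1+\sum_{j\ge1}z^jA_{ij}$. Since $C_L\smallsetminus\{x_0\}$ is affine, we can choose $f$ such that all $fA_{ij}$ preserve $\cM$ there. Then the $u_i(z_if)$ are automorphisms of $\cM$ outside $x_0$.
\end{proof}

Now let $L\ne\Fbar$. Given finitely many elements of $L(C)$, we can choose an algebraically closed subfield $L_0\subset L$ and the function field $K\subset L$ of a smooth projective curve $Y$ over $L_0$, such that these elements lie in $K(C)$. Replacing $K$ by $K^{1/q}$, we arrange that they even lie in $K^q(C)$. We call $Y$ an \emph{auxiliary curve} for the given elements.

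The ring $E\otimes_QK(C)$ is the product of the function fields $\kappa(Y)$, where $\kappa$ runs through the factors of $E\otimes_QL_0(C)$. A point $P\in Y(L_0)$ defines a valuation $v_P$ on each of them, trivial on $\kappa$, which extends uniquely to the perfect closure. The map $\sigma$ permutes the factors. It multiplies $v_P$ by $q$, and it multiplies the degree of a morphism from $Y_\kappa$ to projective space by $q$. The group $\Aut(L/K)$ acts on $\KK$ and commutes with $\sigma$. Its ring of invariants is $\Lambda\otimes_QK^{\rm perf}(C)$.

\begin{Lemma}\label{LemGraph}
Let $G_1=N_1\rtimes H$ be defined over $Q$, where $N_1$ is a group without non-trivial characters, and let $W$ be a representation of $G_1$ over $Q$. Let $b\in G_1(K(C))$ be regular with Galois group $J$, and let $P\in Y(L_0)$. Assume that
\begin{enumerate}
\item $J\to H$ is bijective, and $J$ centralizes no point $\ne1$ of $N_1$,
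\item the image of $b$ in $H$ is integral at $P$,
\item the matrices of $b$ and $b^{-1}$ on $W$ have poles of order at most $e<q-1$ at $P$.
\end{enumerate}
Then the matrix of $b$ on $W$ is integral at $P$.
\end{Lemma}

\begin{proof}
We have $J(\KK)=H(\KK)$, so $G_1(\KK)=N_1(\KK)J(\KK)$. By Proposition~\ref{Dict}/2 we can therefore write
\[
b=y\,j\,\sigma(y)^{-1}\qquad\text{with }y\in N_1(\KK)\,,
\]
where $j$ is the unique point of $J(\KK)$ with the same image in $H$ as $b$. The element $j$ is invariant under $\Aut(L/K)$. It is integral at $P$, because $J\to H$ is finite. For $\alpha\in\Aut(L/K)$ the element $z=y^{-1}\alpha(y)$ satisfies $z=j\sigma(z)j^{-1}$. Hence $z=1$ by Proposition~\ref{Dict}/3. So $y$ is defined over $E\otimes_QK^{\rm perf}(C)$ for some $E$.

Let $\nu_\kappa$ be the smallest valuation at $P$ of an entry of the matrix $y$ in the factor belonging to $\kappa$. From $y=b\,\sigma(y)j^{-1}$ we get $|\nu_{\sigma\kappa}-q\nu_\kappa|\le e$. Thus
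\[
\max_\kappa|\nu_\kappa|\le e/(q-1)<1\,.
\]
On the other hand $yj_m=b_m\sigma^m(y)$ is defined over $E\otimes_QK(C)$ for large $m$, so the $\nu_\kappa$ are integers. Therefore they vanish. As $\det y=1$, both $y$ and $y^{-1}$ are integral, and so is $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSat}]
Let $\Gamma\to H=G/N$ be surjective, with $N$ as in Lemma~\ref{LemRed}.

\medskip\noindent
\emph{Case (a): $N$ is unipotent.} Take a lift, with image $I_0$, and represent it by $\beta\in I_0(\KK)$. We may assume $I_0\ne G$. Choose $\psi:N\to V$ as in Lemma~\ref{LemRed} and a non-trivial homomorphism $u:\Ga\to N$. Let $e\ge1$ be the degree of the polynomial map $\psi u$. Enlarge $Q$ so that the groups and maps are defined over $Q$, $\beta$ is defined over $L(C)$, and $q>e+1$. Choose $f$ by Lemma~\ref{LemPerturb} and an auxiliary curve for $\beta$ and $f$. Let $P$ be a point of it where $\beta$ is integral and $f$ is a unit. Let $z\in K$ have a simple pole at $P$. Then $b=u(zf)\beta$ defines another lift, and we claim that it is surjective.

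Otherwise the Galois groups of $b$ and $\beta$ are both finite over $H$. So is then the Galois group of $(b,\beta)$ in $G\times_HI_0=N\rtimes I_0$, and also the Galois group $J$ of its image
\[
\bigl(\psi u(zf),\,\pi(\beta)\bigr)\in(V\rtimes H)(K(C))\,.
\]
The finite group $J\cap V$ is centralized by the connected group $J$. Since $V^H=0$, it is trivial. So Lemma~\ref{LemGraph} applies to the affine representation $W=V\oplus\Lambda$. But our element has a pole of order $e$ at $P$, a contradiction.

\medskip\noindent
\emph{Case (b): $N$ is almost simple.} Let $S$ be the adjoint group of $N$, and write $g\mapsto\bar g$ for the homomorphism $G\to S$ given by conjugation. By Liebeck and Seitz \cite[Corollary 3]{LS}, a simple algebraic group has only finitely many conjugacy classes of maximal closed subgroups of positive dimension. By Chevalley's theorem there is therefore one representation $W$ of $S$ in which each of these subgroups is the stabilizer of a line. Let $u_1,\ldots,u_r:\Ga\to N$ be root homomorphisms which generate $N$. Let $e$ bound their degrees as matrices on $W$, and put $c=r^2e(e+1)$.

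By Theorem~\ref{ThmLift} there is a lift represented by some $\beta\in G'(\KK)$, with $G'$ as in (\ref{Gprime}). Enlarge $Q$ so that the groups and maps are defined over $Q$, $T_N$ is split, $\beta\in G'(L(C))$, $q-1\ge2c$, and $\Sigma$ contains two orbits $\fo_1,\fo_2$. The element $\bar\beta$ acts diagonally on $W$. We may multiply $\beta$ by $\lambda(z)$, where $\lambda$ is a cocharacter of $T_N$ and $z$ has class $\fo_1-\fo_2$ in Lemma~\ref{LemRankOne}. So we may assume that some diagonal entry of $\bar\beta$ has negative degree along $\fo_1$.

Let $x,\ldots,\sigma^{1-l}x$ be the whole orbit $\fo_1$ if it is finite, and a window for $\beta$ otherwise. Then $\bar\beta_l$ has a pole of some order $a>0$ at $x$. Choose $f$ by Lemma~\ref{LemPerturb}, with $x_0\in\fo_2$ and vanishing to high order at these $l$ points. Choose an auxiliary curve $Y$ for $\beta$ and $f$, and a separable function $\xi\in K$ of large degree $D$. Take distinct $a_1,\ldots,a_r\in L_0$ such that at all points above them $\xi$ is unramified, $\beta$ is integral and $f$ is a unit. We put
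\[
z_i=\frac{1}{\xi-a_i}\prod_{j\ne i}(\xi-a_j)^{e+1}\qquad\text{and}\qquad
b=u_1(z_1f)\cdots u_r(z_rf)\,\beta\,.
\]
This element defines a lift. Let $I$ be its Galois group and $\bar I$ the image of $I$ in $S$. We prove $I=G$ in three steps.

\smallskip\noindent
\emph{Step 1: $\bar I\ne1$.} It suffices to see that $\bar b$ is not regular along $\fo_1$. By the choice of $f$, the matrix $\bar b_l-\bar\beta_l$ is integral at $x$. If $\fo_1$ is infinite we conclude by Lemma~\ref{LemReg}/2. If it is finite, the leading coefficient of $\bar b_l$ at $x$ is a non-zero diagonal matrix. So $\bar b_{lm}$ has a pole of order $am$, and we conclude by Lemma~\ref{LemReg}/1.

\smallskip\noindent
\emph{Step 2: $\bar I=S$.} Otherwise $N_S(\bar I)$ is a proper closed subgroup of positive dimension. It lies in a maximal one, and so fixes a line $\ell\subset W$ which is not fixed by $S$. Choose $g\in S(\KK)$ with $g^{-1}\bar b\,\sigma(g)\in\bar I(\KK)$, and put $y=g\ell\in\PP(W)(\KK)$. Then
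\[
y=\bar b\,\sigma(y)\,.
\]
By Proposition~\ref{Dict}/2 the point $y$ does not depend on $g$, so it is invariant under $\Aut(L/K)$. As $y=\bar b_m\sigma^m(y)$ for all $m$, it is defined over $E\otimes_QK(C)$ for some $E$. It is thus a tuple of morphisms $Y_\kappa\to\PP(W)$. Let $h$ be the largest of their degrees.

We have $\deg z_i\le r(e+1)D$. So the polar divisor of the matrix $\bar b^{-1}$ has degree at most $cD+c'$, where $c'$ depends on $\beta$ and $f$ but not on $\xi$. From $\sigma(y)=\bar b^{-1}y$ we get $qh\le h+cD+c'$. Since $q-1\ge2c$, taking $D>2c'$ ensures
\begin{equation}\label{EqHeight}
h<D\,.
\end{equation}

Fix $\kappa$ and $i$. Let $P$ be one of the $D$ points above $a_i$, with uniformizer $\varpi=\xi-a_i$. The matrices $\bar\beta^{\pm1}$ and a primitive coordinate vector of $\sigma(y)$ have their entries in $\kappa[[\varpi^q]]$. For $j\ne i$ we have $u_j(z_jf)\equiv1\bmod\varpi^{e+1}$. Hence the point $u_{i+1}(z_{i+1}f)\cdots u_r(z_rf)\bar\beta\sigma(y)$ has a coordinate vector which is congruent modulo $\varpi^{e+1}$ to a constant vector $w\ne0$. Applying $u_i(z_if)$ turns this vector into
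\[
u_i(z_if)\,w+O(\varpi)\,.
\]
Since $z_if$ has a pole at $P$, the line $y(P)$ is spanned by the leading coefficient of the polynomial $z\mapsto u_i(z)w$. This coefficient is fixed by $u_i$, as one sees from $u_i(z')u_i(z)w=u_i(z+z')w$.

So $y$ sends $D$ distinct points into the linear subspace $\PP(W^{u_i})$. By (\ref{EqHeight}) its whole image lies there. This holds for all $i$, so $y$ is fixed by $S$. Then $\ell$ is fixed by $S$, a contradiction.

\smallskip\noindent
\emph{Step 3: $I=G$.} By Step 2 the subgroup $I\cap N$ is normal in $N$. If $I\ne G$, it is central in $N$. Then the Galois group of $(\bar b,\pi(\beta))$ in $S\times H$ maps bijectively to $H$. It also maps onto $S$, so it centralizes no point $\ne1$ of $S$. At a point $P$ above $a_1$ the matrices $\bar b^{\pm1}$ have poles of order between $1$ and $e$. This contradicts Lemma~\ref{LemGraph}.
\end{proof}

\subsection{Unipotent Motives}

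Let $\cU\subset\cN_\Lambda$ be the category of successive extensions of $\one$, and let $U$ be its Tannaka group. Let $T$ be the pro-torus with character group $X_0$. A nilpotent group is the product of a torus and a unipotent group. So Proposition~\ref{PropX} gives
\begin{equation}\label{EqNil}
\Gamma^\nil=T\times U\,.
\end{equation}

\begin{Proposition}\label{PropUnip}
The functor $\omega$ lifts to a tensor equivalence between $\cU$ and the category of unipotent Hodge--Pink structures.
\end{Proposition}

\begin{proof}
If $\BB=0$ this follows from Lemma~\ref{LemExt}, so let $\BB\ne0$. For a motive with bundle $\cM$, and for $x\in\Theta$, consider the lattices $\tau^m\cM_{\sigma^{-m}x}$ and $\tau^{-m}\cM_{\sigma^mx}$ at $x$. For large $m$ they depend neither on $m$ nor on $\cM$. Their completions define exact tensor functors $M^-$ and $M^+$ to $\BB^+$-modules, which agree over $\BB$.

The ring $\BB^+$ is perfect, and it is a union of finite products of complete discrete valuation rings with residue field $L$. So both smooth surjections and finite radicial surjections are surjective on $\BB^+$-points. The scheme of isomorphisms $\omega\otimes\BB^+\cong M^-$ is the limit of a sequence of torsors under groups, and therefore has a $\BB^+$-point. We fix one. This gives a tensor functor $V\mapsto(\omega(V),M^+(V))$. By exactness it takes $\cU$ to unipotent Hodge--Pink structures.

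For a Hodge--Pink structure $(V,\fq)$, the kernel and the cokernel of $V\to(V\otimes\BB)/\fq$ are $\Hom(\one,V)$ and $\Ext^1(\one,V)$. So a short exact sequence gives a six term exact sequence which ends with a surjection. The same is true for motives. Indeed, if $V\to V''$ is a surjection of representations of a quotient $H$ of $\Gamma$, then Theorem~\ref{ThmLift} for $V\rtimes H\to V''\rtimes H$ shows that $\Ext^1(\one,V)\to\Ext^1(\one,V'')$ is onto.

For $V=\one$ our functor is bijective on $\Hom(\one,V)$. On $\Ext^1(\one,V)$ it is, up to sign, the isomorphism of Lemma~\ref{LemExt}. By the five lemma it is bijective on both groups for all $V\in\cU$. Hence it is fully faithful, and by induction on the dimension it is essentially surjective.
\end{proof}

\begin{Lemma}\label{LemULift}
$U$ has the lifting property.
\end{Lemma}

\begin{proof}
We may assume that $U\to H$ is onto, so that $H$ is unipotent. Let $B$ be a Borel subgroup of $G$. Its unipotent radical $B_u$ maps onto $H$. The kernel is the unipotent radical of the Borel subgroup $B\cap N$ of $N$, and is connected. So $\Gamma\to H$ lifts to $B_u$, and the lift factors through $U$.
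\end{proof}

\section{The Classification and its Applications}

\subsection{A Uniqueness Theorem for Pro-Groups}

Let a torus or pro-torus map to a group $G$. A \emph{ray} $\varrho$ is the set of characters which are positive rational multiples of a character $\chi\ne0$. Let $U_\varrho(G)$ consist of those $g$ for which, in every representation, $g-1$ is a sum of homogeneous operators with degrees in $\varrho$.

This group is trivial unless $\chi$ can be taken to be a character of the image of the torus in $G$. In that case it consists of the elements of $Z_G((\ker\chi)^0)$ which are contracted to $1$ by a cocharacter pairing positively with $\chi$. By \cite[11.12, 11.14]{Bo} and \cite[2.1.8, 2.1.9]{CGP} it is connected and unipotent, and a surjection $G\to H$ maps $U_\varrho(G)$ onto $U_\varrho(H)$. Looking at the Lie algebra, we see that $G$ is generated by the centralizer of the torus and finitely many $U_\varrho(G)$. So the $U_\varrho(G)$ generate a normal subgroup. For a maximal torus this subgroup is $G^+$, since then the centralizer is nilpotent, and since the $U_\varrho$ are trivial in a nilpotent group.

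Finite kernels are not covered by the lifting property. The next lemma keeps them under control. Its proof resembles Kamgarpour's construction of the true commutator \cite{Ka}.

\begin{Lemma}\label{LemBound}
Fix a group $H$. Among the surjections $G\to H$ for which $G^+\to H^+$ has finite kernel, the order of this kernel is bounded.
\end{Lemma}

\begin{proof}
Fix a maximal torus of $H$ and a product $Z$ of groups $U_\varrho(H)$ for which the multiplication $Z\to H^+$ is surjective. Choose a maximal torus of $G$ above that of $H$. The kernel of $U_\varrho(G)\to U_\varrho(H)$ is finite, hence centralized by the torus, hence trivial. So the corresponding product $\tilde Z$ is purely inseparable over $Z$. It dominates $G^+$ for reasons of dimension. Thus the separable closure of $\Lambda(H^+)$ in $\Lambda(G^+)$ embeds into the algebraic closure of $\Lambda(H^+)$ in $\Lambda(Z)$, which is a fixed finite extension.
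\end{proof}

An algebraic quotient $H$ of a pro-group is called \emph{full} if $\ker(G^+\to H^+)$ is connected for every algebraic quotient $G$ which dominates $H$. Every algebraic quotient $H$ is dominated by a full one. Indeed, choose $G$ for which this kernel is finite and as large as possible. If $N=\ker(G_1^+\to G^+)$ were disconnected for some $G_1$, then $G_1/N^0$ would give a larger finite kernel.

\begin{Theorem}\label{ThmUnique}
Let $\Gamma_1$ and $\Gamma_2$ be saturated pro-groups. Then every isomorphism $\Gamma_1^\nil\cong\Gamma_2^\nil$ lifts to an isomorphism $\Gamma_1\cong\Gamma_2$.
\end{Theorem}

\begin{proof}
We identify $\Gamma_1^\nil$ with $\Gamma_2^\nil$. A \emph{common quotient} is a group $H$ with surjections from $\Gamma_1$ and $\Gamma_2$ which induce the same map to $H^\nil$.

Let $H$ be a common quotient, and let $G$ be an algebraic quotient of one of the two pro-groups which dominates $H$. Put
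\[
H'=H\times_{H^\nil}G^\nil\,.
\]
Then $G\to H'$ is surjective with kernel $\ker(G^+\to H^+)$, and $H'^+=H^+\times1$. The other pro-group also maps to $H'$. Its image maps onto $H$ and so contains $H'^+$. It also maps onto $G^\nil$. Hence $H'$ is a common quotient.

\emph{A common quotient $H$ which is full for $\Gamma_1$ is full for $\Gamma_2$.} Otherwise $\Gamma_2$ has a quotient $G$ for which $Z=\ker(G^+\to H^+)$ is finite and non-trivial. Then $Z$ is central in $G$. As in the construction of $z$-extensions, we embed $Z$ in a connected commutative group $Z'$, for instance a product of multiplicative groups and Witt groups. The map $(G\times Z')/Z\to H'$ has the connected central kernel $Z'$, so $\Gamma_1\to H'$ lifts along it. The image $I$ of the lift satisfies $IZ'=GZ'$, whence $I^+=G^+$. This contradicts the fullness of $H$ for $\Gamma_1$.

Now let $H$ be a full common quotient, and let $G$ be any full quotient of $\Gamma_1$ which dominates $H$. The kernel of $G\to H'$ is connected and lies in $G^+$. As $\Gamma_2$ is saturated, $\Gamma_2\to H'$ lifts to a surjection onto $G$. This makes $G$ a full common quotient. Starting from $H=1$ and interchanging the roles of $\Gamma_1$ and $\Gamma_2$ at each step, we obtain a tower of common quotients which is cofinal for both.
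\end{proof}

\subsection{Proof of the Classification}\label{SectProof}

For a ray $\varrho\subset X_0$ and $i\in\mathbb N$ consider the unipotent operator
\[
g_{\varrho,i}=1+\sum_{\chi\in\varrho}\partial_{\chi,i}
\]
on the objects of $\cD_0$. The rule for tensor products says that it acts on $V\otimes V'$ as $g_{\varrho,i}\otimes g_{\varrho,i}$. By Proposition~\ref{PropUnip}, an object of $\cD_0$ is thus a representation $V$ of $T\times U$ together with elements $g_{\varrho,i}\in U_\varrho(\GL(V))$, almost all equal to $1$. So $\cD_0$ is a neutral Tannakian category with countably many isomorphism classes. Let $\Phi$ be its Tannaka group.

A homomorphism $\Phi\to G$ is the same as a homomorphism $s:T\times U\to G$ together with elements $g_{\varrho,i}\in U_\varrho(G)$, almost all equal to $1$. Its image is the closed subgroup generated by these data. This subgroup is smooth. It is connected, because the closure of the $T$-conjugacy class of $g_{\varrho,i}$ is irreducible and contains $1$. So $\Phi$ is a pro-group, and $\Phi^\nil=T\times U$.

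\begin{Proposition}\label{PropModel}
$\Phi$ is saturated.
\end{Proposition}

\begin{proof}
Let $(s,g_{\varrho,i})$ define a homomorphism $\Phi\to H$, and let $G\to H$ be surjective with connected kernel $N$. Choose a maximal torus $T_G$ of $G$ whose image $T_H$ contains $s(T)$. The kernel $T_G\cap N$ of $T_G\to T_H$ is a maximal torus of $N$. So $X^*(T_H)[\frac1p]$ is a direct summand of $X^*(T_G)[\frac1p]$. As $X_0$ is a $\Z[\frac1p]$-module, $s|_T$ has a lift $\tilde s:T\to T_G$. The map $Z_G(\tilde sT)\to Z_H(sT)$ is surjective with connected kernel. So Lemma~\ref{LemULift} extends $\tilde s$ to $T\times U$. Finally the $g_{\varrho,i}$ lift to $U_\varrho(G)$. This proves the lifting property.

Now let $\Phi\to H$ be surjective, with $N$ as in Lemma~\ref{LemRed}. We can arrange that $\tilde s(T)$ does not centralize $N$. If $N$ is almost simple, it suffices to multiply $\tilde s|_T$ by a suitable homomorphism $T\to T_G\cap N$ before lifting the other data. If $N$ is unipotent, the condition holds automatically. For otherwise $T$ would act trivially on the module $V$ of Lemma~\ref{LemRed}, which is spanned by $\psi(N)$. Then the $g_{\varrho,i}$ would act trivially too, and $V$ would be a non-trivial simple $U$-module.

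Thus some of the groups $U_\varrho(N)=U_\varrho(N\cdot\tilde sT)\subset N$ are non-trivial. There are infinitely many indices $i$ with $g_{\varrho,i}=1$ in $H$. For finitely many of them we may choose arbitrary lifts in $U_\varrho(N)$. The $T$-conjugates of these lifts generate a connected closed subgroup, whose dimension can be increased until it equals $U_\varrho(N)$. So there is a lift whose image $I$ contains all $U_\varrho(N)$. These generate an infinite normal subgroup of $N$. If $N$ is almost simple we get $N\subset I$. If $N$ is unipotent we conclude by Lemma~\ref{LemRed}/1. In both cases $I=G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
By Theorem~\ref{ThmSat} and Proposition~\ref{PropModel}, the pro-groups $\Gamma$ and $\Phi$ are saturated. By (\ref{EqNil}) both have the nilpotent quotient $T\times U$. Theorem~\ref{ThmUnique} gives an isomorphism $\Gamma\cong\Phi$ over $T\times U$. This is the equivalence $\cN_\Lambda\simeq\cD_0$.

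Let $T'$ be the pro-torus with character group $X$. By Proposition~\ref{PropX} the category $\cP_\Lambda$ is Tannakian, and we may take $\omega$ to be the restriction of a fiber functor on it. The same proposition shows that its Tannaka group is a closed subgroup of $\Gamma\times_TT'$. This subgroup maps onto $\Gamma$. It contains $\ker(T'\to T)$, which acts through the grading by weights. So it equals $\Gamma\times_TT'$. In the same way the group of $\cD$ is $\Phi\times_TT'$. Hence $\cP_\Lambda\simeq\cD$.
\end{proof}

\subsection{The Failure of the Poincar\'e--Weil Theorem}

From now on let $L\ne\Fbar$.

\begin{Corollary}\label{CorPW}
\begin{enumerate}
\item Every finite dimensional $\Lambda$-algebra is the endomorphism algebra of a pure motive of any prescribed weight.
\item Let $V,V'\in\cP_\Lambda$ be simple and of the same weight. If the characteristic is finite and $V\cong V'$ has rank one, then $\Ext^1(V,V')=0$. In all other cases $\Ext^1(V,V')$ has infinite dimension.
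\end{enumerate}
\end{Corollary}

\begin{proof}
We work in $\cD$.

1. Place two copies of the algebra $R$, with trivial lattices, in two degrees of the given weight which differ by $\chi\ne0$. Let $\partial_{\chi,0}$ be the identity of $R$, and let $\partial_{\chi,1},\ldots,\partial_{\chi,n}$ be the right multiplications by a basis. The endomorphisms of this object are the left multiplications by elements of $R$.

2. Suppose that $V_\chi\ne0$ and $V'_{\chi'}\ne0$ for some $\chi\ne\chi'$. Take an index $i$ whose operators vanish on $V$ and $V'$. Letting $\partial_{\chi'-\chi,i}$ act on $V\oplus V'$ by a non-zero map $V_\chi\to V'_{\chi'}$ defines an extension. As $i$ varies these extensions are linearly independent. In the remaining case $V$ and $V'$ are concentrated in one and the same degree. Being simple, they are isomorphic and of rank one, and Lemma~\ref{LemExt} applies.
\end{proof}

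For $R=\Lambda$ the construction gives a motive which is not semisimple and has only scalar endomorphisms. So the phenomenon observed in \cite[\S3.1]{BH} over a rational function field also occurs over algebraically closed fields.

\begin{Example}
Let $V\in\cD$ be simple of rank two. Then $V$ is the sum of two lines in distinct degrees $\chi,\chi'$ of the same weight. Its operators form two finitely supported sequences $(\alpha_i)$ and $(\alpha'_i)$ in $\Lambda$, one for each direction. Simplicity means that neither sequence is zero. So the simple pure motives of rank two are classified by the unordered pairs $\{\chi,\chi'\}$ together with two such sequences, up to the scaling $(\alpha_i,\alpha_i')\mapsto(\lambda\alpha_i,\lambda^{-1}\alpha_i')$.
\end{Example}

\subsection{Motives of Finite Characteristic}

\begin{Corollary}\label{CorIndep}
In finite characteristic the tensor category $\cP_\Lambda$, with its grading by weights, depends only on $p$. It is independent of $q$, $C$, $\infty$, $\varepsilon$, and of the countable algebraically closed field $L\ne\Fbar$.
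\end{Corollary}

\begin{proof}
The category $\cD$ is built from $\Lambda$, $X$ and $\wt$ alone. The field $\Lambda$ is an algebraic closure of $\mathbb F_p(t)$. The group $X$ is a $\Q$-vector space of countably infinite dimension, and $\wt$ is a non-zero linear form on it.
\end{proof}

\begin{Corollary}\label{CorInverse}
In finite characteristic an affine group scheme of finite type over $\Lambda$ is the Galois group of a pure motive of weight zero if and only if it is smooth, connected, and has no quotient $\Ga$.
\end{Corollary}

\begin{proof}
The conditions are necessary by Lemmas~\ref{LemConn} and \ref{LemExt}. If they hold for $G$, then $G^\nil$ is a torus. It is a quotient of $T$, because $X_0$ has infinite rank. Theorem~\ref{ThmSat} lifts $\Gamma\to G^\nil$ to a surjection onto $G$.
\end{proof}

{\small
\begin{thebibliography}{BHHW}

\bibitem[An]{An} G.~Anderson: $t$-Motives, \emph{Duke Math.\ J.} {\bf 53} (1986), 457--502.

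\bibitem[AH]{AH} E.~Arasteh Rad, U.~Hartl: \emph{Category of $C$-motives over finite fields}, {\tt arXiv:1810.11941}.

\bibitem[BHHW]{BHHW} A.~Bachmayr, D.~Harbater, J.~Hartmann, M.~Wibmer: The differential Galois group of the rational function field, \emph{Adv.\ Math.} {\bf 381} (2021).

\bibitem[Bo]{Bo} A.~Borel: \emph{Linear Algebraic Groups}, 2nd edition, Springer, New York 1991.

\bibitem[BH]{BH} M.~Bornhofen, U.~Hartl: \emph{Pure Anderson Motives and Abelian $\tau$-Sheaves over Finite Fields}, arXiv preprint (2006); published in two parts, {\tt arXiv:0709.2809} and {\tt arXiv:0709.2815}.

\bibitem[CGP]{CGP} B.~Conrad, O.~Gabber, G.~Prasad: \emph{Pseudo-reductive Groups}, 2nd edition, Cambridge University Press 2015.

\bibitem[De]{De} P.~Deligne: Cat\'egories tannakiennes, in: \emph{The Grothendieck Festschrift II}, Birkh\"auser, Boston 1990, 111--195.

\bibitem[Dr]{Dr} V.G.~Drinfeld: Moduli variety of $F$-sheaves, \emph{Funct.\ Anal.\ Appl.} {\bf 21} (1987), 107--122.

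\bibitem[FW]{FW} R.~Feng, M.~Wibmer: \emph{Differential Galois groups, specializations and Matzat's conjecture}, {\tt arXiv:2209.01581}.

\bibitem[HK]{HK} P.~Hamacher, W.~Kim: \emph{On $G$-isoshtukas over function fields}, {\tt arXiv:2003.07389}.

\bibitem[Ha]{Ha} D.~Harbater: Fundamental groups and embedding problems in characteristic $p$, \emph{Contemp.\ Math.} {\bf 186} (1995), 353--369.

\bibitem[Iw]{Iw} K.~Iwasawa: On solvable extensions of algebraic number fields, \emph{Ann.\ of Math.} {\bf 58} (1953), 548--572.

\bibitem[Ka]{Ka} M.~Kamgarpour: Stacky abelianization of algebraic groups, \emph{Transform.\ Groups} {\bf 14} (2009), 825--846.

\bibitem[Ko]{Ko} J.~Kovacic: The inverse problem in the Galois theory of differential fields, \emph{Ann.\ of Math.} {\bf 89} (1969), 583--608.

\bibitem[LS]{LS} M.W.~Liebeck, G.M.~Seitz: \emph{The maximal subgroups of positive dimension in exceptional algebraic groups}, Mem.\ Amer.\ Math.\ Soc.\ {\bf 169} (2004), no.~802.

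\bibitem[Ma]{Ma} A.~Maier: \emph{A difference version of Nori's theorem}, {\tt arXiv:1203.1176}.

\bibitem[Pa]{Pa} M.~Papanikolas: Tannakian duality for Anderson--Drinfeld motives and algebraic independence of Carlitz logarithms, \emph{Invent.\ Math.} {\bf 171} (2008), 123--174.

\bibitem[Pi]{Pi} R.~Pink: \emph{Hodge structures over function fields}, preprint (1997).

\bibitem[Po]{Po} F.~Pop: \'Etale Galois covers of affine smooth curves, \emph{Invent.\ Math.} {\bf 120} (1995), 555--578.

\bibitem[PS]{PS} M.~van der Put, M.F.~Singer: \emph{Galois Theory of Linear Differential Equations}, Springer, Berlin 2003.

\bibitem[Se]{Se} J.-P.~Serre: \emph{Galois Cohomology}, Springer, Berlin 1997.

\bibitem[Wi]{Wi} M.~Wibmer: \emph{Free proalgebraic groups}, {\tt arXiv:1904.07455}.

\end{thebibliography}
}

\end{document}
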